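# First order ferronematic transition of a two component dipolar Fermi gas in a harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian ansatz predicts that a trapped spin-1/2 Fermi gas with dipolar and contact interactions passes continuously from a paramagnet to a ferronematic with net magnetization. We minimize the same semiclassical Hartree-Fock energy over all spin-matrix Wigner functions, with only a density bound to exclude collapse. We prove that the transition is discontinuous for every nonzero dipolar coupling and every nonnegative contact coupling. The cause is a negative $m^4\ln(1/m)$ term in the dipolar exchange energy, whose coefficient we obtain in closed form. Order appears in a central core, at whose surface the density jumps. The net magnetization always vanishes, and a spin vortex is a ground state. For weak dipoles we determine the exponent of the magnetization jump, and the phase boundary to all orders in the dipolar coupling.

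---

Degenerate Fermi gases of dysprosium and erbium [1,2] have made dipolar exchange measurable through the deformation of the Fermi surface [3,4]. When the spin is free, the same exchange couples magnetism to the shape of that surface.

Fregoso and Fradkin [5] found the resulting ferronematic phase in a homogeneous gas. In their ellipsoidal ansatz the transition is continuous for weak dipoles and becomes first order beyond a tricritical point. They later showed that the spin direction depends on momentum [6]. Sogo *et al.* [7] and Li and Wu [8] computed the linear instabilities of the paramagnet, and the latter anticipated a domain structure. Maeda, Hatsuda and Baym [9] studied modulated states. For a harmonic trap, Bienias, Pawłowski, Pfau and Rzążewski [10] used a spin-diagonal Gaussian Wigner function. Their main result is a second order transition to a partially magnetized ferronematic.

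Neither an ansatz nor a linear analysis can settle the order of the transition. Here we settle it for the functional of Ref. [10], keeping the coherences between components that were dropped there. The transition is first order as soon as the dipolar coupling is nonzero.

A logarithm of the kind found below is known to arise from correlations *beyond* mean field theory [11,12]. Ours is already present in the Fock term. It does not follow from the long range alone: for isotropic $1/r^s$ repulsion the homogeneous Hartree-Fock transition is first order if $s<2$, but continuous if $2<s<3$ [13].

We use oscillator units and the interaction
$$\frac{3g_d}{4\pi r^3}\left[\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-3(\boldsymbol\sigma_1\cdot\hat{\mathbf r})(\boldsymbol\sigma_2\cdot\hat{\mathbf r})\right]+g_c\,\delta(\mathbf r),\qquad g_d>0,\quad g_c\ge0 .$$
A state is a Hermitian $2\times2$ matrix $0\le f(\mathbf r,\mathbf k)\le1$. Let $\mathbf s=\mathrm{tr}(\boldsymbol\sigma f)$, so that $|\mathbf s|\le\min(\mathrm{tr}f,\,2-\mathrm{tr}f)$. Integrating $\mathrm{tr}f$, $\mathbf s$ and $|\mathbf s|$ with $d^3k/(2\pi)^3$ gives the density $n$, the magnetization $\mathbf m$ and a measure $S$ of local spin order.

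With $K(\mathbf q)=3\hat{\mathbf q}\hat{\mathbf q}$, the dipolar tensor in Fourier space is $g_d(K-1)$. It is symmetric and traceless, so $(K-1)_{ij}\mathrm{tr}(\sigma^if\sigma^jf')=\mathbf s\cdot(K-1)\mathbf s'$. The terms with $-1$ cancel between the direct and exchange energies, which leaves
$$E[f]=\int d^3r\left(e[f(\mathbf r,\cdot)]+\frac{r^2}{2}n+\frac{3g_d}{2}|P\mathbf m|^2\right),\tag{1}$$
$$e[f]=\int\!\frac{d^3k}{(2\pi)^3}\frac{k^2}{2}\mathrm{tr}f+\frac{g_c}{4}(n^2-m^2)-\frac{g_d}{2}\int\!\frac{d^3k\,d^3k'}{(2\pi)^6}\,\mathbf s(\mathbf k)\cdot K(\mathbf k-\mathbf k')\mathbf s(\mathbf k').\tag{2}$$
Here $m=|\mathbf m|$, and $P$ is the projection onto longitudinal fields.

Because of collapse, $E$ is unbounded below, and Ref. [10] follows a local minimum of its ansatz. We instead call $f$ a ground state if it minimizes $E$ at fixed atom number $N$ subject to
$$g_d(3\pi^2n)^{1/3}/\pi^2\le0.95 .\tag{3}$$
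For every $g_c\ge0$ this bound excludes self-bound droplets, yet lies above the density at which the paramagnet becomes linearly unstable. The key formulas (7) and (9) do not use it.

First we consider the local problem of minimizing $e-\mu n$. For $\mu>0$ the paramagnet is $f_0=\Theta(k_F-k)$, where $\mu=k_F^2/2+g_ck_F^3/6\pi^2$. Define
$$a=\frac{g_ck_F}{2\pi^2},\qquad d=\frac{g_dk_F}{\pi^2}.\tag{4}$$
In the local problem we measure momenta in units of $k_F$ and densities in units of $k_F^3/\pi^2$. We write $\int_k=\int d^3k/8\pi$ and $(K\mathbf s)(\mathbf k)=\int_{k'}K(\mathbf k-\mathbf k')\mathbf s(\mathbf k')$. The excess of $e-\mu n$ over its paramagnetic value is $k_F^5W/\pi^2$, with
$$W=\int_k\xi\,\mathrm{tr}(f-f_0)+\frac a2\rho^2-\frac12\int_k\boldsymbol\Sigma\cdot\mathbf s,\tag{5}$$
$$\xi=\frac{k^2-1}2,\qquad \rho=\int_k\mathrm{tr}(f-f_0),\qquad\boldsymbol\Sigma=a\mathbf m+d\,K\mathbf s .$$
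A state is self-consistent if it fills the negative levels of $\xi+a\rho-\boldsymbol\Sigma\cdot\boldsymbol\sigma$ and leaves the positive levels empty.

The known linear instability [7,8] occurs at $\lambda=0$ and has the soft mode $\mathbf w_{\mathbf e}$, where
$$\lambda=1-a-d-\frac{d^2}{8+2d},\qquad \mathbf w_{\mathbf e}=\mathbf e+b\,T\mathbf e,\qquad b=\frac d{4+d}.\tag{6}$$
Here $T=3\hat{\mathbf k}\hat{\mathbf k}-1$ and $\mathbf e$ is a constant vector. Note that $\lambda\ge0$ implies $a\le1$ and $d\le\sqrt{11/3}-1\approx0.915$.

Now split the Fermi surface along this mode, at fixed density and with small magnetization $m$. The energy is (Appendix C)
$$W=\frac\lambda2m^2-\gamma\,m^4\ln\frac1m+O(m^4),\tag{7}$$
$$\gamma=\frac{d}{10}\,b(2+b)(7+4b+16b^2)=\frac{7}{20}d^2+O(d^3).\tag{8}$$
Since $\gamma>0$ for every $d>0$, the paramagnet ceases to be the minimum while it is still linearly stable. Dropping the direct dipolar term only adds $d$ to $\lambda$, so the ferronematic instability is also preempted in the homogeneous setting of Ref. [5].

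Physically, two Fermi surfaces split by $\Delta k$ give a spin exchange hole with envelope $\sin(\Delta k\,r)/r^2$. Its square, integrated against a $1/r^3$ interaction, contains $\Delta k^4\ln\Delta k$. The angular integral vanishes for spherical surfaces, but the nematic distortion $b$ makes it nonzero. A Gaussian Wigner function has no Fermi surface and misses this term.

The conclusion does not depend on a trial state. Let $0\le a,d\le1$, and take *any* self-consistent $f\ne f_0$ for which $\delta=\sup|\boldsymbol\Sigma|$ is below an absolute constant. We prove that $m$ is comparable to $\delta$, that $\lambda=O(m)$, that $\boldsymbol\Sigma=\mathbf w_{\mathbf m}+O(m^2)$ on the Fermi sphere, and that
$$W=m^4\left[\gamma\ln\frac1m-\frac5{48}+O(d+m)\right].\tag{9}$$
All these estimates are uniform in $a$ and $d$. For $d>0$, every sufficiently weakly ordered solution therefore lies *above* the paramagnet. No equilibrium branch can grow continuously out of it.

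For the trapped gas, let $N_s$ be the atom number at which the center of the paramagnetic cloud reaches $\lambda=0$. In the plane of the phase diagram of Ref. [10] this is the curve
$$\left(g_cN_s^{1/6},\ g_dN_s^{1/6}\right)=\pi^2\,(2a,\ d)\left\{\frac4{3\pi}\int_0^1\!z^2\left[1-z^2+\frac{2a}3(1-z^3)\right]^{3/2}dz\right\}^{1/6},\tag{10}$$
with $a=1-d-d^2/(8+2d)$. It meets $g_c=0$ at $g_dN_s^{1/6}\approx5.32$. Appendices D and E prove the following for all $g_d>0$ and $g_c\ge0$.

**(i)** A ground state exists for every $N$. Every ground state has $\nabla\cdot\mathbf m=0$ and $\int\mathbf m\,d^3r=0$. One of them has the vortex form $\mathbf m=m(r)\hat{\boldsymbol\varphi}$. No spin-diagonal state with $\mathbf m\not\equiv0$ is a ground state.

**(ii)** There is a threshold $0<N_*<N_s$. For $N\le N_*$ the paramagnet is the only ground state. For $N>N_*$ every ground state has an ordered core $r<R$, in which $S>0$, inside a paramagnetic shell. At $r=R$ both $n$ and $S$ jump, by amounts bounded below independently of $N$. If $g_d\le7g_c/6$, the same holds for $m$. As $N\downarrow N_*$, the core radius scales as $(N-N_*)^{1/2}$ and the energy gain over the paramagnet as $(N-N_*)^{5/2}$.

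**(iii)** As $g_d/g_c\to0$, the gas just inside the core is a partially polarized ferronematic that does not reach the bound (3). Its polarization and the threshold obey
$$\ln\frac nm=\frac{25}{336}\left(\frac{g_c}{g_d}\right)^2+O\!\left(\frac{g_c}{g_d}\right),\qquad 0<1-\frac{N_*}{N_s}=O\!\left(\frac mn\right).\tag{11}$$

Thus the density and the order at the trap center jump at $N_*$, while integrated quantities remain continuous because the core grows from a point. By Eq. (11), the curve (10) is the phase boundary to all orders in $g_d/g_c$. It includes the term $-d$ in $\lambda$, which a vortex gains and a uniformly polarized spherical cloud does not. Such flux closure is familiar from dipolar spinor condensates [14,15]. Here it makes the reduction of Eq. (1) to the local problem exact.

For $^{161}$Dy, Ref. [10] estimates $g_dN^{1/6}\approx1$, which gives $d<0.18$. The leading term of Eq. (11) then suggests a jump too small to resolve, so the texture and the position of the boundary are the practical predictions. All our statements concern the functional (1). It omits correlations, pairing, and the gradient energy that would smooth the core surface and the vortex line at finite $N$. For $g_d>7g_c/6$ we prove a discontinuous onset of spin order, but do not identify the ordered state.

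In conclusion, in semiclassical Hartree-Fock theory the trapped gas has neither a second order line out of the paramagnet nor a net moment. Any dipolar coupling makes the Stoner transition first order, and the magnetization of the ordered core forms closed loops.

## Appendix A: Derivation of the exchange field of a thin shell

Let $\langle\cdot\rangle$ be the average over $\hat{\mathbf k}$, and let $\mathcal K\mathbf u=\langle K(\hat{\mathbf k}-\hat{\mathbf k}')\mathbf u(\hat{\mathbf k}')\rangle'$. Primes refer to $\mathbf k'$. Put $x=k-1$ and $L=\ln(1/\delta)$, with $\delta$ small.

Assume that $|\mathbf s|\le1$ and that $\mathbf s$ is supported where $x=O(\delta)$. Assume also that some field $\mathbf v(\hat{\mathbf k})$, with size and Lipschitz constant $O(\delta)$, satisfies on every ray
$$\int\left|\mathbf s-\hat{\mathbf v}\,\Theta(v-|x|)\right|dk=O(\delta^2).\tag{A1}$$
The moments $\mathbf u_j=\frac12\int k^2x^j\mathbf s\,dk$ then obey
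$$\mathbf u_0=\mathbf v+O(\delta^2),\qquad\mathbf u_1=O(\delta^3),\qquad\mathbf u_2=\tfrac13v^2\mathbf v+O(\delta^4).\tag{A2}$$
We claim that, for $x=O(\delta)$ and with some $\boldsymbol\Gamma(\hat{\mathbf k})=O(\delta)$,
$$K\mathbf s=\mathcal K\mathbf u_0+x\boldsymbol\Gamma+\tfrac34L\left(x^2+\tfrac13v^2\right)T\mathbf v+O(\delta^3).\tag{A3}$$

Let $\theta$ be the angle between $\mathbf k$ and $\mathbf k'$. Put $\tau=\tan(\theta/2)$ and $\eta=(k-k')/(k+k')$, and let $\mathbf e_\pm$ be the orthogonal unit vectors along $\hat{\mathbf k}\pm\hat{\mathbf k}'$. Then $\mathbf k-\mathbf k'$ is parallel to $\tau\mathbf e_-+\eta\mathbf e_+$, so
$$K(\mathbf k-\mathbf k')-K(\hat{\mathbf k}-\hat{\mathbf k}')=3\,\frac{\tau\eta A_1+\eta^2A_2}{\tau^2+\eta^2},$$
where $A_1=\mathbf e_+\mathbf e_-+\mathbf e_-\mathbf e_+$ and $A_2=\mathbf e_+\mathbf e_+-\mathbf e_-\mathbf e_-$. The polar part of the angular measure is $2\tau\,d\tau/(1+\tau^2)^2$.

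Replacing $\tau\eta/(\tau^2+\eta^2)$ by $\eta/\tau$ makes an error whose angular integral is at most $\pi\eta^2$. Replacing $\eta^2/(\tau^2+\eta^2)$ by $\eta^2/(\tau^2+\delta^2)$ makes an error of at most $\eta^2|\ln(\delta^2/\eta^2)|$. Both are $O(\delta^2)$, and the radial integration makes them $O(\delta^3)$.

Now use $\eta=\frac12(x-x')[1+O(\delta)]$ and (A2). The $A_1$ term becomes $x\boldsymbol\Gamma+O(\delta^3)$, with $\boldsymbol\Gamma=\frac32\langle A_1\mathbf u_0'/\tau\rangle'$. The $A_2$ term becomes
$$\frac34\left\langle\frac{A_2\,(x^2+v'^2/3)\,\mathbf v'}{\tau^2+\delta^2}\right\rangle'+O(\delta^4L).$$
Here $\mathbf v'=\mathbf v+O(\delta\tau)$, and the azimuthal average of $A_2$ is $T/2+O(\tau)$. Since $\langle\tau/(\tau^2+\delta^2)\rangle'=O(1)$ and $\langle1/(\tau^2+\delta^2)\rangle'=2L+O(1)$, Eq. (A3) follows.

Integrating (A3) against $\mathbf s$ gives
$$\int_k\mathbf s\cdot K\mathbf s=\langle\mathbf u_0\cdot\mathcal K\mathbf u_0\rangle+\frac L2\Phi(\mathbf v)+O(\delta^4),\qquad\Phi(\mathbf v)=\langle v^2\,\mathbf v\cdot T\mathbf v\rangle.\tag{A4}$$

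## Appendix B: Linear stability operator

We need two properties of the symmetric operator $\mathcal L\mathbf u=\mathbf u-a\langle\mathbf u\rangle-d\mathcal K\mathbf u$. They agree with the Landau matrices of Refs. [7,8], and we include short proofs.

For $\mathbf q=\hat{\mathbf k}-\hat{\mathbf k}'$ one has $\hat{\mathbf q}\cdot\hat{\mathbf k}=-\hat{\mathbf q}\cdot\hat{\mathbf k}'=q/2$. The tensor $\langle K\rangle'$ is axially symmetric, with trace $3$ and radial component $3/2$. Hence $\mathcal K\mathbf e=\mathbf e+T\mathbf e/4$. Also
$$\mathcal K[\hat{\mathbf k}(\hat{\mathbf k}\cdot\mathbf e)]=-\tfrac32\langle\mathbf q\,(\hat{\mathbf k}'\cdot\mathbf e)\rangle'=\mathbf e/2,$$
so $\mathcal KT\mathbf e=\mathbf e/2-T\mathbf e/4$. Therefore
$$\mathcal L\mathbf w_{\mathbf e}=\lambda\mathbf e.\tag{B1}$$

Next, an average over unit vectors $\mathbf p$ gives the matrix identity
$$\ln\frac1q+\frac43-\hat{\mathbf q}\hat{\mathbf q}=3\left\langle\mathbf p\mathbf p\,\ln\frac1{|\mathbf p\cdot\mathbf q|}\right\rangle_{\mathbf p},$$
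as one checks from the trace and the component along $\mathbf q$. The one-dimensional logarithmic kernel is positive on distributions with zero integral. Hence, on fields with $\langle\mathbf u\rangle=0$, the operator $\mathcal K$ is bounded above by the one with kernel $3\ln(1/q)$. Its eigenvalues on spherical harmonics with $l\ge1$ are $3/[2l(l+1)]\le3/4$. For $d\le1$ this gives
$$\langle\mathbf u\cdot\mathcal L\mathbf u\rangle\ge\tfrac14\langle u^2\rangle\qquad\text{if }\langle\mathbf u\rangle=0.\tag{B2}$$

## Appendix C: Derivation of the energy of weakly ordered states

*Trial state.* Let $\mathbf v=\mathbf w_{\mathbf m}$. On each ray, fill the spin states along $\pm\mathbf v$ up to $k_\pm=(1\pm3v)^{1/3}$. Then $\rho=0$ and $\mathbf u_0=\mathbf v$, and (A1) holds with $\delta=m$. The first term of (5) is
$$\langle k_+^5+k_-^5-2\rangle/20=\langle v^2\rangle/2+O(m^4).$$
Equations (A4) and (B1) give (7), with $\gamma=d\,\Phi(\mathbf w_{\mathbf e})/4$ for a unit vector $\mathbf e$.

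To evaluate $\Phi$, put $c=\hat{\mathbf k}\cdot\mathbf e$, $X=(1+2b)^2$ and $Y=(1-b)^2$. Then
$$\Phi(\mathbf w_{\mathbf e})=\left\langle[Xc^2+Y(1-c^2)]\,[2Xc^2-Y(1-c^2)]\right\rangle=\tfrac2{15}(X-Y)(3X+4Y),$$
which gives (8).

*Shape of a self-consistent state.* Let $y=\xi+a\rho$. Both levels are filled for $y<-\delta$ and empty for $y>\delta$. Since $a\ge0$, considering the two signs of $\rho$ shows that $\rho=O(\delta)$. In particular, $\delta=0$ forces $f=f_0$.

Thus $\mathbf s$ lives in a shell of width $O(\delta)$. The Newton potential of this shell is $O(\delta)$, and $|\nabla K|=O(1/q)$. Hence $\boldsymbol\Sigma$ has Lipschitz constant $O(\delta)$.

Let $\mathbf v$ be the value of $\boldsymbol\Sigma$ at $k=1$. On each ray the functions $y\mp|\boldsymbol\Sigma|$ increase strictly across the shell. So $\mathbf s=\boldsymbol\Sigma/|\boldsymbol\Sigma|$ on a single interval $-y_-<y<y_+$ and vanishes elsewhere. Here $y_\pm$ equals $|\boldsymbol\Sigma|$ at the respective endpoint, so $y_\pm=v+O(\delta^2)$. Counting particles gives
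$$(1+a)\rho=\frac12\left\langle\int_{-y_-}^{y_+}k\,\mathrm{sgn}\,y\;dy\right\rangle+O(\rho^2).\tag{C1}$$
Hence $\rho=O(\delta^2)$ and $x=y+O(\delta^2)$. For $|x|<v$ the directions of $\boldsymbol\Sigma$ and $\mathbf v$ differ by at most $2|\boldsymbol\Sigma-\mathbf v|/v=O(\delta)$. This proves (A1).

Equation (A3) at $x=0$ now yields $\mathcal L\mathbf v=O(\delta^2)$. Write $\mathbf v=\mathbf w_{\langle\mathbf v\rangle}+\mathbf z$, so that $\langle\mathbf z\rangle=0$. By (B1),
$$\lambda\langle\mathbf v\rangle+\mathcal L\mathbf z=O(\delta^2).$$
Pairing this with $\mathbf z$ and using (B2) gives $\mathbf z=O(\delta^2)$ in the $L^2$ norm. Averaging it gives $\lambda\langle\mathbf v\rangle=O(\delta^2)$. Since the kernel of $\mathcal K$ is bounded, $\mathbf z=O(\delta^2)$ also holds uniformly. With $\mathbf m=\langle\mathbf u_0\rangle$ we obtain
$$\mathbf v=\mathbf w_{\mathbf m}+O(\delta^2).\tag{C2}$$
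Finally, $\delta\le(a+3d)S\le4\langle v\rangle+O(\delta^2)$. So $m$ is comparable to $\delta$, and $\lambda=O(m)$. Since $|\mathbf w_{\mathbf m}|\ge(1-b)m$, the field $v$ is comparable to $\delta$ on every ray.

*Energy of a self-consistent state.* Subtracting from (A3) its value at $x=0$, we find for $h(y)=|\boldsymbol\Sigma|$ along a ray
$$h=v+h_1y+h_2y^2+O(d\delta^3),\qquad h_1=O(d\delta),\qquad h_2=\tfrac34dL\,\hat{\mathbf v}\cdot T\mathbf v .$$
Consequently $y_\pm=v\pm h_1v+h_2v^2+O(d\delta^3)$. Also $k=1+y-a\rho-y^2/2+O(\delta^3)$. Equation (C1) becomes
$$(1+a)\rho=\tfrac12\langle v^2\rangle+O(d\delta^2+\delta^3).$$

In (5), write $\xi=y-a\rho$ and compare both $f$ and $f_0$ with $\Theta(-y)$. This gives
$$W=\frac12\langle I\rangle-\frac{a(1+a)}2\rho^2+O(\rho^3),\qquad I=\int_{-y_-}^{y_+}k\left(|y|-\frac h2\right)dy .$$
With $k$ replaced by $1$, the integral is $\frac23h_2v^3+O(d\delta^4)$, because the terms linear in $h_1$ cancel. In the part proportional to $k-1$, we may replace $h$ and $y_\pm$ by $v$ at a cost $O(d\delta^4)$. That part then equals $-v^4/12+O(\delta^5)$. Therefore
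$$W=\frac d4L\,\Phi(\mathbf v)-\frac{\langle v^4\rangle}{24}-\frac{a\langle v^2\rangle^2}{8(1+a)}+O(d\delta^4+\delta^5).$$
Now insert (C2), and note that $\lambda=O(m)$ implies $a=1+O(d+m)$. Since $\frac1{24}+\frac1{16}=\frac5{48}$, Eq. (9) follows.

## Appendix D: Minimizers of the local problem

Here we minimize $e-\mu n$ subject to (3), which we write as $n\le\bar n$. Let $\Omega(\mu)$ be the minimum, $n_0$ the paramagnetic density, and $\mu_s$ the value of $\mu$ at which $\lambda=0$. We have $n_0(\mu_s)<\bar n$.

*Existence and compactness.* In unscaled units, $|\mathbf s|\le\min(1,\mathrm{tr}f)$ implies $e_{\rm kin}\ge\frac3{10}(6\pi^2)^{2/3}S^{5/3}$. The modulus of the dipolar term is at most
$$\tfrac32g_dS^2\le\tfrac32g_d\bar n^{1/3}S^{5/3}\le\frac{5\times0.95}{3\times2^{2/3}}\,e_{\rm kin}.$$
The last factor is below one, and the contact term is nonnegative. So $e$ exceeds a fixed fraction of $e_{\rm kin}$, and hence a fixed multiple of $n^{5/3}$. For $\mu\le0$ only the vacuum is a minimizer. For $\mu>0$, states with $e\le\mu n$ have $n=O(\mu^{3/2})$ and $e_{\rm kin}=O(\mu^{5/2})$.

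These bounds and $0\le f\le1$ give weak compactness in $L^1$. The kinetic energy is weakly lower semicontinuous, and the interactions are weakly continuous because their kernels are bounded. Thus minimizers exist, and along a convergent sequence of $\mu$ a subsequence of them converges to a minimizer. The same holds in scaled variables as $d\to0$ with $a\le1$. In that limit the constraint disappears, since $\bar n/n_0\to\infty$.

If the limit is $f_0$, then
$$\int_k|\mathrm{tr}(f-f_0)|=\int_k\mathrm{sgn}\,\xi\;\mathrm{tr}(f-f_0)\to0,$$
so $S$, $\rho$ and $\delta$ tend to zero.

The admissible set is convex, so a minimizer also minimizes the linearized functional. It is therefore self-consistent after a shift $\xi\to\xi+\zeta$, where $\zeta\ge0$, and $\zeta=0$ if $n<\bar n$. In particular, Appendix C applies to minimizers that approach $f_0$ while $n_0$ stays below $\bar n$.

*The limit $d=0$, $a\le1$.* Here $f_0$ is the only minimizer. Indeed, at fixed $n$ and $\mathbf m$ the minimum consists of two Fermi spheres with radii $p\ge q$. Optimality requires
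$$\frac{p^2-1}2=\frac{a(1-q^3)}3,\qquad\frac{1-q^2}2\le\frac{a(p^3-1)}3 .$$
If $p=q$, both equal $1$. If $p>q$, then $q<1$, $p^2\le(5-2q^3)/3$ and $p^3\ge(5-3q^2)/2$. Hence
$$G(q)=\frac{(5-3q^2)^2}{(5-2q^3)^3}\le\frac4{27}=G(1).$$
This is impossible, because on $(0,1)$
$$(\ln G)'=-\frac{30q(1-q)^2(q+2)}{(5-3q^2)(5-2q^3)}<0 .$$

*A single threshold.* As $\mu\to0$, we have $a,d\to0$, so the scaled minimizers approach $f_0$ while $\lambda\to1$. By Appendix C they equal $f_0$ for small $\mu$.

Suppose that an admissible $f\ne f_0$ has $W\le0$ at some $\mu_1<\mu_s$. Raise $\mu$, keeping $f$ fixed in scaled variables. The first term of (5) is a positive constant, and the rest is negative and proportional to $k_F$. So $W$ decreases at a nonzero rate. If the density reaches $\bar n$, keep the unscaled state fixed from then on. Its excess of $e-\mu n$ then decreases at the rate $\bar n-n_0>0$. Thus $f_0$ is not a minimizer on $(\mu_1,\mu_s]$, and the gain is at least linear in $\mu-\mu_1$ near $\mu_1$.

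By (7), the trial state has $W<0$ at $\mu_s$ and slightly below it. It has $\rho=0$, so its dilations beat every larger unpolarized Fermi sphere at equal density. Any minimizer with $\mathbf s=0$ must be the Fermi sphere of density $\min(n_0,\bar n)$.

Hence there is a $\mu_*\in(0,\mu_s)$ such that $f_0$ is the only minimizer for $0<\mu<\mu_*$, while all minimizers have $S>0$ for $\mu>\mu_*$. By continuity, $f_0$ is still a minimizer at $\mu_*$.

*The jump.* Let $f_*$ be any limit of minimizers as $\mu\downarrow\mu_*$. If $f_*=f_0$, the estimate $\lambda=O(\delta)$ would give $\lambda(\mu_*)=0$, contradicting $\mu_*<\mu_s$. So $f_*$ is an ordered minimizer that coexists with $f_0$, and $S$ stays bounded away from zero.

The linear gain, applied to $f_*$, shows that the concave function $\Omega$ has a kink at $\mu_*$. The density $-\Omega'$ therefore jumps by some $\Delta n>0$. Concavity also gives $\rho\ge0$ for $f_*$.

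*Nonzero magnetization.* If $g_d\le7g_c/6$, then $a\ge3d/7$, and $\lambda(\mu_*)>0$ implies $d<2/3$. Suppose that $f_*$ has $\mathbf m=0$. We may then replace $K$ in $\boldsymbol\Sigma$ by $K-\frac32$, whose norm is $\frac32$. Hence $\delta\le\frac32dS<S$.

Since $a\rho+\zeta\ge0$, the volume of the shell that supports $\mathbf s$ gives
$$S\le F(\delta)=\frac12\int_{-\delta}^{\delta}(1+2\xi)_+^{1/2}\,d\xi .$$
For $\delta\le\frac12$, concavity of the square root gives $F\le\delta$. On $[\frac12,2]$ the function $F=(1+2\delta)^{3/2}/6$ is convex and lies below $\delta$ at both ends. So $\delta>2$, and
$$6S\le(5\delta/2)^{3/2}\le(15dS/4)^{3/2}.$$
This gives $d^3n/n_0\ge3Sd^3>2$, which violates (3). Thus every $f_*$ has $m>0$, and by compactness $m$ stays bounded away from zero as $\mu\downarrow\mu_*$.

*Weak dipoles.* At $\mu_*$ we have $a<1$, so $d=2ag_d/g_c\to0$ as $g_d/g_c\to0$. By uniqueness at $d=0$, every $f_*$ approaches $f_0$. It then has $n<\bar n$ and obeys (9) with $W=0$:
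$$\gamma\ln\frac1m=\frac5{48}+O(d+m).$$
Since $m\to0$, this first shows that $m$ is exponentially small. Equation (8) then gives
$$\ln\frac1m=\frac{25}{84d^2}+O(1/d).$$
Moreover $0<\lambda=O(m)$. So $d=2(g_d/g_c)[1+O(d)]$, and $k_F(\mu_*)/k_F(\mu_s)=1-O(m)$. The scaled density tends to $1/3$, which proves the first part of (11).

By (C2) the Fermi surfaces are $k=1\pm|\mathbf w_{\mathbf m}|+O(m^2)$. The majority surface is elongated along $\mathbf m$ and the minority surface is flattened, as in a ferronematic.

## Appendix E: Ground state in the trap

For any $\mu$, Eq. (1) implies
$$E-\mu N\ge\int\Omega(\mu-r^2/2)\,d^3r .\tag{E1}$$
Equality holds exactly when $f(\mathbf r,\cdot)$ minimizes the local problem for almost every $\mathbf r$ and $\nabla\cdot\mathbf m=0$.

The local energy is invariant under joint rotations of spin and momentum. By the compactness shown above and measurable selection, we can choose minimizers measurably in $\mu$, with magnetization along $\hat{\mathbf y}$. At the point $\mathbf r$, take the minimizer for $\mu-r^2/2$ and rotate it about the $z$ axis by the azimuth of $\mathbf r$. Then $\mathbf m=m(r)\hat{\boldsymbol\varphi}$. This field is divergence free even across jumps of $m(r)$, so it gives equality in (E1).

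Except at countably many $\mu$, all local minimizers have density $-\Omega'(\mu)$. Hence $N(\mu)=-\int\Omega'(\mu-r^2/2)\,d^3r$ is continuous, and for $\mu>0$ it increases strictly from $0$ to $\infty$. Every $N$ is therefore reached, and the ground states are precisely the equality cases of (E1).

They have compact support, so $\int m_i\,d^3r=\int\mathbf m\cdot\nabla r_i\,d^3r=0$. For a spin-diagonal state the condition reads $\partial_zm_z=0$, which forces $\mathbf m=0$. This proves (i).

For a paramagnetic cloud, let $k_F$ and $a$ refer to the center. The local Fermi momentum equals $zk_F$ at
$$r^2=k_F^2\left[1-z^2+\tfrac{2a}3(1-z^3)\right].$$
Integrating over density levels gives
$$N_0(\mu)=\frac{4k_F^6}{3\pi}\int_0^1z^2\left[1-z^2+\frac{2a}3(1-z^3)\right]^{3/2}dz .$$
With $N_s=N_0(\mu_s)$ this yields (10). With $N_*=N_0(\mu_*)$ it yields the second part of (11), which completes (iii).

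The ordered core is the region $r^2<R^2=2(\mu-\mu_*)$, and the jumps at its surface are those of Appendix D. Near the threshold,
$$N(\mu)-N_0(\mu)=\tfrac{4\pi}3\Delta n\,R^3\,[1+o(1)].$$
Thus $R^2$ is asymptotically proportional to $N-N_*$, and at fixed $N$ the chemical potential is lowered in proportion to $(N-N_*)^{3/2}$. Integrating $dE/dN=\mu$ gives the exponent $5/2$ and completes (ii).

## References

[1] M. Lu, N. Q. Burdick, and B. L. Lev, Phys. Rev. Lett. **108**, 215301 (2012).

[2] K. Aikawa *et al.*, Phys. Rev. Lett. **112**, 010404 (2014).

[3] T. Miyakawa, T. Sogo, and H. Pu, Phys. Rev. A **77**, 061603(R) (2008).

[4] K. Aikawa *et al.*, Science **345**, 1484 (2014).

[5] B. M. Fregoso and E. Fradkin, Phys. Rev. Lett. **103**, 205301 (2009).

[6] B. M. Fregoso and E. Fradkin, Phys. Rev. B **81**, 214443 (2010).

[7] T. Sogo, M. Urban, P. Schuck, and T. Miyakawa, arXiv:1112.2596.

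[8] Y. Li and C. Wu, arXiv:1201.1607.

[9] K. Maeda, T. Hatsuda, and G. Baym, arXiv:1205.1086.

[10] P. Bienias, K. Pawłowski, T. Pfau, and K. Rzążewski, arXiv:1308.0567.

[11] D. Belitz, T. R. Kirkpatrick, and T. Vojta, Phys. Rev. Lett. **82**, 4707 (1999).

[12] R. A. Duine and A. H. MacDonald, Phys. Rev. Lett. **95**, 230403 (2005).

[13] D. Gontier and M. Lewin, arXiv:1812.07679.

[14] S. Yi and H. Pu, Phys. Rev. Lett. **97**, 020401 (2006).

[15] Y. Kawaguchi, H. Saito, and M. Ueda, Phys. Rev. Lett. **97**, 130404 (2006).
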